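# Gradient estimates for quasilinear conormal problems without a priori bounds on the solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Phan proved weighted $W^{1,p}$ estimates for the conormal problem $\operatorname{div}(\mu A(x,u,\nabla u))=\operatorname{div}(\mu F)$, $\mu\approx\operatorname{dist}(\cdot,\partial\Omega)^\alpha$, assuming $u\in \mathrm{BMO}$. We prove an estimate for all weak solutions, on Reifenberg flat domains, which contains theirs. For $A=a(x,z)\xi$ and $2\le p\le\min\{3,2+\alpha\}$, we prove the linear estimate with no assumption on $u$ and no continuity in $z$. For such $A$ and $0\le\alpha\le1$, we show that the BMO assumption can be removed exactly when $p\notin(2+\alpha,n+\alpha)$.

## 1. Introduction

Let $n\ge2$, $\alpha>-1$, $\Lambda\ge1$ and $Q=n+\max\{\alpha,0\}$. Let $\Omega\subset\mathbb R^n$ be a bounded domain, $d=\operatorname{dist}(\cdot,\partial\Omega)$, and $\mu=b\,d^\alpha$ with $b\in C(\overline\Omega)$ positive. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega,\mu)$. Balls are centred in $\overline\Omega$ and intersected with $\Omega$. The $\mu$-average of $g$ over $B$ is $g_B$, and $\|g\|_{s,B}=((|g|^s)_B)^{1/s}$.

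Given $F\in L^2(\Omega,\mu)^n$, a *weak solution* is a function $u\in W^{1,2}(\Omega,\mu)$ with
$$\int_\Omega (A(x,u,\nabla u)-F)\cdot\nabla\varphi\,d\mu=0\qquad\text{for all }\varphi\in W^{1,2}(\Omega,\mu).\tag{1.1}$$
Here $A:\Omega\times\mathbb R\times\mathbb R^n\to\mathbb R^n$ is Borel, $A(x,z,0)=0$, $A$ is $\Lambda$-Lipschitz in $\xi$, and
$$(A(x,z,\xi)-A(x,z,\eta))\cdot(\xi-\eta)\ge\Lambda^{-1}|\xi-\eta|^2 .$$
We use two hypotheses.

**(H$_\delta$)** There is $R_0>0$ such that the following hold for $r\le R_0$. For each $x\in\partial\Omega$ there is a unit vector $e$ such that, within distance $r$ of $x$,
$$\{y:(y-x)\cdot e>\delta r\}\subset\Omega\subset\{y:(y-x)\cdot e>-\delta r\}.$$
For each ball $B$ of radius $r$,
$$\Big\|\sup_{z,\ \xi\ne0}|\xi|^{-1}|A(\cdot,z,\xi)-A_B(z,\xi)|\Big\|_{1,B}\le\delta .$$

**(C$_{\delta,\tau}$)** $|A(x,z,\xi)-A(x,z',\xi)|\le\delta|\xi|$ whenever $|z-z'|\le\tau$.

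Put
$$u^\#(x)=\sup_{r<R_0}\|u-u_{B_r(x)}\|_{1,B_r(x)},\qquad \mathcal MF(x)=\sup_{r>0}\|F\|_{2,B_r(x)}.$$

### Known results

For $\mu=1$, Calderón–Zygmund estimates were proved for bounded solutions in [NP, BPS, Ng] and for BMO solutions in [P]. These papers also allow $p$-Laplacian growth, which we do not consider. Dong, Phan and Sire [DPS] treated (1.1) when $A$ is independent of $z$.

The best previous result for (1.1) is due to Le and Phan [LP]. They prove, for $2\le p<\infty$,
$$\|u-u_\Omega\|_{W^{1,p}(\Omega,\mu)}\le C\|F\|_p.\tag{1.2}$$
They assume that $A$ is Lipschitz in $z$, that $\|u^\#\|_\infty\le M$, that (H$_\delta$) holds, and that $\partial\Omega$ has Lipschitz constant at most $\delta$. Both $\delta$ and $C$ depend on $M$.

Discontinuous dependence on $z$ has been studied for $\operatorname{div}(a(u)\nabla u)=0$ when $a$ takes two values. Solutions are then Lipschitz in the plane [CDS]. In $\mathbb R^4$, Fernández-Real [FR] constructed homogeneous solutions of every degree in $(0,1)$.

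### New results

In Theorems 1 and 2, $\delta$ depends only on $n,\alpha,\Lambda,p$, and $C$ depends in addition only on $\Omega,b,R_0$.

**Theorem 1.** *Let $2<p<\infty$. There are $\delta>0$ and $\theta=\theta(n,\alpha,\Lambda)$ such that, under* (H$_\delta$) *and* (C$_{\delta,\tau}$), *every weak solution satisfies*
$$\|u-u_\Omega\|_{W^{1,p}(\Omega,\mu)}\le C\big\|(1+u^\#/\tau)^\theta\mathcal MF\big\|_p\qquad\text{and}\qquad \|u^\#\|_\infty\le C\|F\|_Q.$$
*Consequently*
$$\|u-u_\Omega\|_{W^{1,p}(\Omega,\mu)}\le C\Big(1+\tau^{-1}\min\{\|u^\#\|_\infty,\|F\|_Q\}\Big)^\theta\|F\|_p .\tag{1.3}$$

This contains the theorem of [LP]. To see this, extend their $A$ to all $z\in\mathbb R$ by projecting onto its interval of definition, and take $\tau=\delta/\Lambda$. On Lipschitz domains smooth functions are dense in $W^{1,2}(\Omega,\mu)$, so the two notions of solution agree. The case $p=2$ is the energy estimate.

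In Theorem 1, $\delta$ is independent of $M$ and the constant is polynomial in $M$. The boundary may be fractal, and uniform continuity in $z$ suffices. For $p\ge Q$ no hypothesis on $u$ is needed.

The next theorem also removes continuity in $z$. Put $p_*=2+\alpha$ if $n=2$, and $p_*=\min\{3,2+\alpha\}$ if $n\ge3$.

**Theorem 2.** *Let $A=a(x,z)\xi$, where the matrix $a$ is only Borel and need not be symmetric. Suppose that either*

1. *$\alpha\ge0$ and $2\le p\le p_*$, or*
2. *$a$ is scalar, $\alpha>-1$ and $2\le p<\infty$.*

*There is $\delta>0$ such that, under* (H$_\delta$) *alone, every weak solution satisfies (1.2).*

**Theorem 3.** *Let $\alpha\ge0$ and $p>2+\alpha$. Let $\Omega$ be smooth with a flat boundary piece, and let $\mu=d^\alpha$ near $\partial\Omega$. There is a smooth uniformly elliptic matrix $a(z)$, constant for $z\ge1$ and for $z\le-1$, such that the following hold for $A=a(z)\xi$.*

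1. *There is no $C$ for which (1.2) holds for all Lipschitz weak solutions.*
2. *If $p<n+\alpha$, there is a weak solution with $F\in L^p(\Omega,\mu)$ and $\nabla u\notin L^p(\Omega,\mu)$.*

Call the BMO hypothesis *removable* at $p\ge2$ if, for every $\Lambda$, the other hypotheses of [LP] give $F\in L^p\Rightarrow u\in W^{1,p}$. The three theorems yield the following.

**Corollary.** *For $\alpha=0$ and general $A$, the BMO hypothesis is removable if and only if $p\notin(2,n)$. For $0\le\alpha\le1$ and $A=a(x,z)\xi$, it is removable if and only if $p\notin(2+\alpha,n+\alpha)$. In the latter class, (1.2) holds for all solutions and all $\Lambda$ if and only if $p\le2+\alpha$.*

We do not claim a complete classification for other $\alpha$, or for $\alpha>0$ when $A$ is nonlinear in $\xi$.

The main new ingredient is Proposition 6. It uses a curvature identity for level sets, in the spirit of Sternberg–Zumbrun [SZ], and Kruzhkov's doubling of variables, as used in [CC]. Requiring extra boundary regularity of only one of the two compared solutions is an idea from [AB].

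## 2. Preliminaries

From now on, $c$ and $C$ depend only on $n,\alpha,\Lambda$ and the exponents. The constant $C_\Omega$ may also depend on $\Omega,b,R_0$. We take $\delta\le\delta_0(n,\alpha)$. We decrease $R_0$ so that $R_0\le\operatorname{diam}\Omega$ and $b(x)\le(1+\delta)b(y)$ for $|x-y|\le2R_0$. Local estimates concern radii at most $R_1=cR_0$.

**The measure.** Fix $\kappa\in(\max\{0,-\alpha\},1)$. By flatness, the part of $\partial\Omega$ in a boundary ball of radius $r$ is covered by $C(n)\delta_0^{1-n}$ boundary balls of radius $\delta_0r$. For small $\delta_0$, iteration gives $|B_r\cap\{d<tr\}|\le Ct^\kappa r^n$ for $0<t<1$. Also, each $B_r$ contains a ball of radius $cr$ on which $d\ge cr$. Summing over dyadic layers gives
$$\mu(B_r(x))\approx b(x)r^n(r+d(x))^\alpha,\qquad \mu(B_r\cap\{d<tr\})\le Ct^{\kappa+\alpha}\mu(B_r).\tag{2.1}$$
In particular $\mu$ is doubling, and $\mu(B_r)\ge r^Q/C_\Omega$.

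**The Poincaré inequality.** For $g\in W^{1,1}_{\rm loc}$ and $B=B_r$,
$$\|g-g_B\|_{1,B}\le Cr\|\nabla g\|_{1,C_0B}.\tag{2.2}$$
This is classical if $d\ge r$ on $B$. Otherwise we use Boman's chain argument. The vectors $e$ at consecutive dyadic scales differ by $O(\delta)$. Following them joins each Whitney cube $I$ meeting $B$ to a fixed Whitney cube of size about $r$, by a chain of cubes $I'\subset C_0B$ with $I\subset CI'$. Apply the unweighted Poincaré inequality along each chain, multiply by $\mu(I)$, and sum. By (2.1), the cubes whose chains contain a given $I'$ have total measure at most $C\mu(I')$. This proves (2.2).

Doubling and (2.2) imply the Sobolev–Poincaré inequalities [HK, Theorem 5.1]. By a finite covering, and by testing (1.1) with $u$, we get
$$\|g-g_\Omega\|_p\le C_\Omega\|\nabla g\|_p,\qquad \|\nabla u\|_2\le\Lambda\|F\|_2.\tag{2.3}$$

**Standard local estimates.** The following three estimates use only doubling and the Sobolev–Poincaré inequality; see [BB, Chapters 3 and 8] for the Gehring and De Giorgi arguments. Caccioppoli's inequality and interpolation give, for every constant $k$,
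$$r\|\nabla u\|_{2,B_r}\le C\|u-k\|_{1,B_{2r}}+Cr\|F\|_{2,B_{2r}}.\tag{2.4}$$
Suppose $h$ solves an equation of the type (1.1) with $F=0$, for test functions supported in $B_R$. Then $h$ satisfies the local De Giorgi Hölder estimate up to the boundary, and there are $\beta\in(0,\frac12)$ and $\varepsilon_0>0$ such that
$$r\|\nabla h\|_{2,B_r}\le C(r/R)^{2\beta}R\|\nabla h\|_{2,B_R}\quad(r\le R),\qquad \|\nabla h\|_{2+\varepsilon_0,B_{R/2}}\le C\|\nabla h\|_{2,B_R}.\tag{2.5}$$

Write $E(x,r)=\|\nabla u\|_{2,B_r(x)}$ and $f(x,r)=\|F\|_{2,B_r(x)}$. By monotonicity, there is $h$ equal to $u$ outside $B_R(x)$ that solves the homogeneous problem in $B_R(x)$ for the field $A(y,u(y),\xi)$. Testing with $u-h$ gives
$$\|\nabla u-\nabla h\|_{2,B_R(x)}\le\Lambda f(x,R).\tag{2.6}$$

**Lemma 4.** *For $r\le R\le R_1$,*
$$r^{1-\beta}E(x,r)\le CR^{1-\beta}E(x,R)+C\sup_{r\le s\le R}s^{1-\beta}f(x,s).$$

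*Proof.* Let $\Phi(s)=s^{1-\beta}E(x,s)$. By (2.5) and (2.6), $\Phi(ts)\le Ct^\beta\Phi(s)+C_ts^{1-\beta}f(x,s)$ for $0<t<1$. Fix $t$ with $Ct^\beta\le\frac12$ and iterate. Intermediate radii are handled by doubling. ∎

The next lemma is a variant of the arguments of Caffarelli–Peral [CP] and Shen [S].

**Lemma 5.** *Let $2<p<q<\infty$ and $N\ge1$. There is $\varepsilon=\varepsilon(n,\alpha,p,q,N)>0$ with the following property. Let $0\le g\in L^2$, let $G\ge0$ be measurable, and let $r_0\le R_1$. Suppose that whenever $x\in\Omega$, $r\le r_0$ and $E:=\|g\|_{2,B_r(x)}>G(x)$, there are $g_1,g_2\ge0$ with*
$$g\le g_1+g_2\ \text{ on }B_{r/8}(x),\qquad\|g_1\|_{q,B_{r/8}(x)}\le NE,\qquad\|g_2\|_{2,B_{r/8}(x)}\le\varepsilon E.\tag{2.7}$$
*Then $\|g\|_p\le C_{\Omega,r_0,N}(\|G\|_p+\|g\|_2)$.*

*Proof.* Let $m(x)=\sup_{B\ni x}\|g\|_{2,B}$. Choose $\lambda_0=C_{\Omega,r_0}\|g\|_2$ so that $\|g\|_{2,B}\le\lambda_0$ for all balls of radius at least $r_0/40$. For $\lambda>\lambda_0$ and large $K$, let $S=\{m>K\lambda,\ G\le c\lambda\}$.

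For $x\in S$, doubling gives a radius $s_x$ with $\|g\|_{2,B_{s_x}(x)}>K\lambda/C>\lambda$. There is then a largest $\rho_x\in(s_x,r_0/40)$ with $\|g\|_{2,B_{\rho_x}(x)}=\lambda$. By Vitali's lemma we select disjoint balls $B_i$ among the $B_{\rho_x}(x)$ so that every $B_{\rho_x}(x)$ lies in some $5B_i$.

For small $c$ we have $c\lambda<\|g\|_{2,40B_i}\le\lambda$, so (2.7) holds on $5B_i$. The weak-type maximal inequalities for $g_1$ and $g_2$ give
$$\mu(S)\le C\Big(\frac{N^q}{K^q}+\frac{\varepsilon^2}{K^2}\Big)\sum_i\mu(B_i)\le\frac1{2K^p}\,\mu\{m\ge\lambda\},$$
if we choose first $K$ and then $\varepsilon$. Hence
$$\mu\{m>K\lambda\}\le\tfrac12K^{-p}\mu\{m\ge\lambda\}+\mu\{G>c\lambda\}.$$
Multiply by $\lambda^{p-1}$, integrate over $(\lambda_0,T)$, absorb, and let $T\to\infty$. ∎

## 3. Autonomous equations

A *model* $(H,\mu)$ is either $\mathbb R^n$ with constant $\mu$, or a half-space with $\mu$ a multiple of $\operatorname{dist}(\cdot,\partial H)^\alpha$. Balls and supports are taken relative to $\overline H$, so test functions need not vanish on $\partial H$. The local estimates of Section 2 hold in models.

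We shall use [DPS, Lemma 3.3]. It states that if $A=A(\xi)$ satisfies our structure conditions and $\operatorname{div}(\mu A(\nabla u))=0$ in $2B$ in this conormal sense, then
$$\|\nabla u\|_{L^\infty(B)}\le C\|\nabla u\|_{2,2B}.\tag{3.1}$$

We also use a weak continuity property. If $\lambda_k\to\lambda$ weakly-$*$ in $L^\infty(\mathbb R)$ and $u_k\rightharpoonup u$ in $W^{1,2}_{\rm loc}$, then
$$\int_0^{u_k}\lambda_k\rightharpoonup\int_0^u\lambda\ \text{ in }W^{1,2}_{\rm loc},\qquad\text{so}\qquad\lambda_k(u_k)\nabla u_k\rightharpoonup\lambda(u)\nabla u.\tag{3.2}$$
This holds because the primitives are uniformly Lipschitz and converge locally uniformly.

**Proposition 6.** *Let $\alpha>0$ and let $(H,\mu)$ be a model. Let $a:\mathbb R\to\mathbb R^{n\times n}$ be Borel, with $|a\xi|\le\Lambda|\xi|$ and $a\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. There is $q=q(n,\alpha,\Lambda)>p_*$ such that every solution of $\operatorname{div}(\mu\,a(u)\nabla u)=0$ in $2B$ satisfies*
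$$\|\nabla u\|_{q,B}\le C\|\nabla u\|_{2,2B}.$$
*If $H=\mathbb R^n$, this holds with some $q>3$.*

For $n\ge4$, the examples in [FR] show that the number $3$ in the last statement cannot be replaced by any number larger than $4$.

*Proof.* By covering and Gehring's lemma, it suffices to prove
$$\|\nabla u\|_{p,B_c}\le C\|\nabla u\|_{2,B_2}\tag{3.3}$$
in two normalized positions. Write $\gamma=\nabla\log\mu$.

* **(I)** $B_2$ does not meet $\partial H$, and $|\gamma|+|\nabla\gamma|\le\Lambda^{-2}$ on $B_2$. Here $p=3$, or $p$ is any finite exponent if $n=2$.
* **(II)** $H=\{x_n>0\}$ and $\mu=x_n^\alpha$. Here $p=p_*$.

Let $\mathcal B$ be a primitive of $a$, and put $\sigma_v=a(v)\nabla v$. Thus $(\sigma_v)_i=\partial_j\mathcal B_{ij}(v)$. In Steps 1 and 3, $a$ is smooth and Lipschitz, and $v$ is a solution with $\|\nabla v\|_{2,B_2}=1$. The constants will not depend on derivatives of $a$.

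**Step 1: position (I), smooth $a$.** The solution $v$ is smooth, and $|v-v(0)|\le C$ on $B_{3/2}$. Write $\sigma=\sigma_v$, so that $\operatorname{div}\sigma=-\gamma\cdot\sigma$. Define
$$Lw=(\partial_i+\gamma_i)\partial_j(a_{ij}(v)w).$$
Differentiating the equation gives $L(\partial_kv)=-\partial_k\gamma\cdot\sigma$. For $w=(\varepsilon^2+|\nabla v|^2)^{1/2}$, direct computation gives
$$Lw=\frac{a_{ij}(v)\,(\partial_{ki}v\,\partial_{kj}v-\partial_iw\,\partial_jw)}{w}+\frac{\partial_kv\,L(\partial_kv)}{w}+\frac{\varepsilon^2L1}{w}.$$
Let $\nu=\nabla v/|\nabla v|$ on $\{\nabla v\ne0\}$; integrals involving $\nabla\nu$ are taken over this set. The first term is nonnegative, and on this set it tends to $|\nabla v|a_{ij}\partial_i\nu\cdot\partial_j\nu$ as $\varepsilon\to0$. The second term is $O(|\nabla v|)$. The third tends to zero locally uniformly.

Let $\eta\in C_c^\infty(B_{3/2})$ equal $1$ on $B_1$. Two integrations by parts give $|\int\eta^2Lw|\le C\int_{B_{3/2}} w$. By Fatou's lemma,
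$$\int\eta^2|\nabla v||\nabla\nu|^2\,dx\le C.\tag{3.4}$$

Now consider the normal flux $J=\sigma\cdot\nu$, which is comparable to $|\nabla v|$. For a unit vector $T\perp\nu$ we have $\partial_Tv=0$ and
$$\partial_T|\nabla v|=D^2v(T,\nu)=|\nabla v|\,T\cdot\partial_\nu\nu.$$
Since $\sigma=|\nabla v|a(v)\nu$, it follows that $|\partial_T\sigma|\le C|\nabla v||\nabla\nu|$. For an orthonormal basis $(T_i)$ of $\nu^\perp$, the equation reads
$$\nu\cdot\partial_\nu\sigma=-\sum_i T_i\cdot\partial_{T_i}\sigma-\gamma\cdot\sigma .$$
Therefore
$$|\nabla J|\le C|\nabla v|(1+|\nabla\nu|).\tag{3.5}$$

The field $X=J^2\nu$, extended by zero, is $C^1$ because it is $2$-homogeneous in $\nabla v$. Its derivative vanishes where $\nabla v=0$. Elsewhere $|\operatorname{div}X|\le C|\nabla v|^2(1+|\nabla\nu|)$. Hence $Y=\int\eta^2|\nabla v|^3$ satisfies
$$cY\le\int\eta^2X\cdot\nabla v=-\int(v-v(0))\operatorname{div}(\eta^2X)\le C+C\int\eta^2|\nabla v|^2|\nabla\nu|\le C+CY^{1/2},$$
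where the last step uses (3.4). Thus $Y\le C$.

The function $J$, extended by zero, is locally Lipschitz, so (3.4) and (3.5) also bound $\sqrt J$ in $W^{1,2}(B_1)$. For $n=2$ this gives every finite exponent.

**Step 2: a Kato inequality and a barrier.** For bounded $u,v\in W^{1,2}(\mu)$, put
$$\tilde a=\int_0^1a(tu+(1-t)v)\,dt,\qquad\mathcal L\phi=\tilde a_{ij}(\partial_{ij}\phi+\gamma_j\partial_i\phi).$$
The matrix $W=|u-v|\tilde a=\mathcal B(u\vee v)-\mathcal B(u\wedge v)$ satisfies $\partial_jW_{ij}=\operatorname{sgn}(u-v)(\sigma_u-\sigma_v)_i$. Therefore, if $\phi\in C^2$ and either $\phi$ or $u-v$ has compact support,
$$\int\operatorname{sgn}(u-v)(\sigma_u-\sigma_v)\cdot\nabla\phi\,d\mu=-\int|u-v|\,\mathcal L\phi\,d\mu.\tag{3.6}$$
No term arises on $\partial H$, because $W$ is bounded and $\alpha>0$.

Suppose that $\operatorname{div}(\mu\sigma_u)=0$ and $\operatorname{div}(\mu\sigma_v)=\mathcal R\in L^1$, both with zero boundary flux. Let $S_\varepsilon(t)=\max\{-1,\min\{1,t/\varepsilon\}\}$, and test both equations with $\phi S_\varepsilon(u-v)$, where $\phi\ge0$ has compact support. For elliptic matrices $a_1,a_2$,
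$$(a_1\xi-a_2\zeta)\cdot(\xi-\zeta)\ge-2|a_1-a_2||\xi||\zeta|.$$
Indeed, by symmetry we may assume $|\zeta|\le|\xi|$, and the left side is at least $(a_1-a_2)\zeta\cdot(\xi-\zeta)$. We obtain
$$\int S_\varepsilon(u-v)(\sigma_u-\sigma_v)\cdot\nabla\phi\,d\mu\le\int\phi|\mathcal R|\,dx+\frac2\varepsilon\int_{|u-v|<\varepsilon}|a(u)-a(v)||\nabla u||\nabla v|\phi\,d\mu.\tag{3.7}$$
If $a$ is Lipschitz, the last term tends to zero with $\varepsilon$, by dominated convergence.

Let $\psi=1-|x|^2$ in (I), and $\psi=1-|x|^2-4\Lambda^2x_n$ in (II). Let $D=\{x\in\overline H:\psi>0\}\subset B_1$. Whatever $u$ and $v$ are, we have on $D$
$$\mathcal L\psi\le-2(n-1)/\Lambda\ \text{ in (I)},\qquad\mathcal L\psi\le-2\alpha\Lambda/x_n\ \text{ in (II)}.\tag{3.8}$$

**Step 3: position (II), smooth $a$.** Put $s=\frac12\min\{\alpha,\beta\}$ and $m=\alpha+3$. We first estimate the tangential gradient $\nabla'v$.

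For small $h\perp e_n$, the translate $v_h=v(\cdot+h)$ is also a solution. So (3.6) and (3.7) give $\int|v-v_h|\mathcal L\phi\,d\mu\ge0$. We choose
$$\phi=\psi_+^m\chi(x_n),\qquad\chi(t)=\int_t^1(\rho+\varepsilon)^{s-\alpha}d\rho.$$
On $D$ we have $0\le\chi\le|\chi'|\le x_n^{-\alpha}$ and $\chi''+\alpha\chi'/x_n\le-s|\chi'|/x_n$. With (3.8), this gives
$$\mathcal L\phi\le-c\,\psi^m|\chi'|/x_n+C\psi^{m-1}|\chi'|+\chi\psi^{m-2}(C-c\psi/x_n).$$
Fix a small $c_1$. Where $x_n\le c_1\psi$, the second term is absorbed by half of the first, and the third is nonpositive. Elsewhere, the last two terms are at most $C\psi^{m-2}x_n^{-\alpha}\le C$. Hence
$$\int_D|v-v_h|\psi^m|\chi'|x_n^{\alpha-1}dx\le C\int_D|v-v_h|\,d\mu\le C|h|.$$
Fix $\rho=\rho(\Lambda)>0$ with $\psi\ge\frac12$ on $B_{5\rho}$. Letting $\varepsilon\to0$ and $h\to0$ yields
$$\int_{B_{5\rho}}|\nabla'v|\,x_n^{s-1}dx\le C.\tag{3.9}$$

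Next we claim that, for balls centred on $\partial H$,
$$\|\nabla v\|_{2,B_r}\le\tfrac12\|\nabla v\|_{2,B_{4r}}+C\|\nabla'v\|_{1,B_{4r}}.\tag{3.10}$$
If not, rescaling gives coefficients $a_k$ and solutions $v_k$ with
$$v_k(0)=0,\qquad\|\nabla v_k\|_{2,B_4}=1,\qquad\|\nabla v_k\|_{2,B_1}\ge\tfrac12,\qquad\|\nabla'v_k\|_{1,B_4}\to0.$$
By the Hölder estimate and (3.2), a subsequence converges uniformly on $B_3$ to a solution $v_\infty(x_n)$ of an equation of the same type, with matrix $a_\infty$. The conormal condition forces $x_n^\alpha(a_\infty)_{nn}(v_\infty)v_\infty'=0$, so $v_\infty=0$. Then (2.4) gives $\|\nabla v_k\|_{2,B_1}\to0$, a contradiction.

Let $e(r)=\int_{|x'|<\rho}\|\nabla v\|_{2,B_r(x',0)}\,dx'$. By (3.9), (3.10) and Fubini's theorem, $e(r)\le\frac12e(4r)+Cr^{-s}$ for $r\le\rho$. Thus $e(r)\le Cr^{-s}$ for $r\le4\rho$. Also, (2.5) gives $\|\nabla v\|_{2,B_r(x',0)}\le Cr^{\beta-1}$.

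For $r\le\rho/2$, let $T_r=\{|x'|<\rho/2,\ r<x_n<2r\}$. Cover each cylinder $B'_r(x')\times(r,2r)$ by a bounded number of balls to which Step 1 applies, and integrate in $x'$. For $1\le p\le p_*$ this gives
$$\int_{T_r}|\nabla v|^pdx\le Cr\int_{|x'|<\rho}\|\nabla v\|_{2,B_{4r}(x',0)}^p\,dx'\le Cr^{1-s-(1-\beta)(p-1)}.$$
For $p=p_*$, multiply by $r^\alpha$. Since $p_*\le2+\alpha$, the resulting exponent is at least $\beta(1+\alpha)-s>0$. For $p=1$, multiply by $r^{\alpha-1}$, which gives the exponent $\alpha-s>0$. Summing over dyadic $r$,
$$\int_{B_{\rho/2}}|\nabla v|^{p_*}d\mu+\int_{B_{\rho/2}}|\nabla v|\,x_n^{\alpha-1}dx\le C.\tag{3.11}$$

**Step 4: Borel $a$.** Let $u$ be a solution in $B_2$, in either position. It is bounded on $B_1$. Let $a_k$ be mollifications of $a$. Schauder's fixed point theorem gives solutions $v_k$ in $D$ for $a_k$, equal to $u$ outside $D$. They satisfy
$$\sup_D|v_k|\le\sup_{B_1}|u|,\qquad\|\nabla v_k\|_{L^2(D,\mu)}\le\Lambda^2\|\nabla u\|_{L^2(D,\mu)}.$$
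By (3.2), a weak limit $v$ solves the equation for $a$ in $D$, and $v=u$ outside $D$.

Apply Steps 1 and 3 to $v_k$ on small balls. We get $\|\nabla v\|_{p,B_c}\le C\|\nabla u\|_{2,B_2}$. In (II) we also get that $|\nabla v|x_n^{\alpha-1}$ is integrable on compact subsets of $D$. So (3.3) follows once we prove $u=v$.

Fix $0\le\phi\in C_c^2(D)$ and a compact neighbourhood $K\subset D$ of its support. For small $t$, let $h$ range over the Euclidean ball $B_t(2te_n)$, and let $\langle\cdot\rangle$ denote the average in $h$. Near $\operatorname{supp}\phi$,
$$\operatorname{div}(\mu\sigma_{v_h})=\mathcal R_h:=\mu\,(\gamma-\gamma(\cdot+h))\cdot\sigma_{v_h}.$$
In (I), $\int\phi|\mathcal R_h|=O(t)$. In (II), $|\mathcal R_h|\le Cx_n^{\alpha-1}\frac{h_n}{x_n+h_n}|\nabla v_h|$. Substituting $y=x+h$ and using dominated convergence,
$$\Big\langle\int\phi|\mathcal R_h|\Big\rangle\le C_\phi\int_{K\cap\{y_n>t\}}\frac t{y_n}|\nabla v|\,y_n^{\alpha-1}dy\longrightarrow0\qquad(t\to0).$$
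The same computation shows that $x_n^{\alpha-1}|\nabla v_h|$ is integrable near $\operatorname{supp}\phi$ for a.e. $h$. Cutting off bounded test functions near $\partial H$ then shows that $\mu\sigma_{v_h}$ has zero boundary flux. Hence (3.7) applies to the pair $u,v_h$.

It remains to control the last term in (3.7). Let $g\in L^2(\mathbb R)$ be bounded and Borel, and let $\eta\ge0$ be a cutoff. Testing the equation for $u$ with $\eta^2\int_0^ug^2$ gives
$$\int\eta^2g(u)^2|\nabla u|^2d\mu\le C_{u,\eta}\|g\|_{L^2}^2,\qquad\text{so}\qquad\int\eta\,|g(u)||\nabla u|\,d\mu\le C_{u,\eta}\|g\|_{L^2}.$$
Thus the image of the measure $\phi|\nabla u|\,d\mu$ under $u$ has a density $P\in L^2(\mathbb R)$. In the same way, the image under $v$ of $|\nabla v|\,dy$, restricted to $\operatorname{supp}\phi+\overline{B_t(2te_n)}$, has a density $P_t\in L^2(\mathbb R)$. Here we use that this set stays away from $\partial H$. The $h$-average of the last term in (3.7) is therefore at most
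$$\frac{C_t}\varepsilon\int_{|\zeta|<\varepsilon}\int_{\mathbb R}|a(z)-a(z+\zeta)|P(z)P_t(z+\zeta)\,dz\,d\zeta .$$
This tends to zero with $\varepsilon$, because $\|\,|a-a(\cdot+\zeta)|P\|_{L^2}\to0$ as $\zeta\to0$.

Now average (3.7) in $h$, let $\varepsilon\to0$, and apply (3.6). Then let $t\to0$, using that $W$ is a continuous function of the values of $u$ and $v_h$. We obtain
$$\int\operatorname{sgn}(u-v)(\sigma_u-\sigma_v)\cdot\nabla\phi\,d\mu\le0.$$
By approximation this holds for $\phi=(\psi-\varepsilon)_+$. Since $u=v$ outside $D$, it then holds for $\phi=\psi$. By (3.6), $\int_D|u-v|\mathcal L\psi\,d\mu\ge0$, and (3.8) gives $u=v$. ∎

## 4. Approximation on small balls

**Proposition 7.** *Assume* (H$_\delta$), *and consider three cases:*

* *(a)* (C$_{\delta,\tau}$) *holds, and $2<q<\infty$;*
* *(b) $A=a(x,z)\xi$, $\alpha>0$, and $q$ is as in Proposition 6;*
* *(c) $A=a(x,z)\xi$ with $a$ scalar, and $2<q<\infty$.*

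*There is $N=N(n,\alpha,\Lambda)$ such that for every $\varepsilon>0$ the following holds if $\delta\le\delta(n,\alpha,\Lambda,q,\varepsilon)$. Suppose that $r\le\delta R_0$ and $f(x,r)\le\delta E(x,r)$. In case (a), suppose also that $rE(x,r)\le\delta\tau$. Then $g=|\nabla u|$ has a decomposition (2.7).*

*Proof.* Suppose that this fails for some $\varepsilon$ along a sequence of problems with $\delta_k\to0$. The constant $N$ will be fixed at the end, independently of $\varepsilon$.

**Rescaling.** Let $E=E(x,r)>0$, and let $z_0$ be the mean of $u$ over $B_{r/C_0}(x)$. Put
$$u_k(y)=\frac{u(x+ry)-z_0}{rE},\qquad A_k(y,z,\xi)=\frac{A(x+ry,\,z_0+rEz,\,E\xi)}E,\qquad F_k(y)=\frac{F(x+ry)}E.$$
Normalize the rescaled weight by $\mu_k(B_1)=1$ and extend it by zero. Then $\|\nabla u_k\|_{2,B_1}=1$ and $\|F_k\|_{2,B_1}\le\delta_k$.

Along a subsequence, the distance from $0$ to the rescaled boundary either tends to infinity or converges. In the second case, use flatness at scale $\delta_k^{-1/2}$ about a nearest boundary point. In both cases there is a model $(H,\mu)$ with $0\in\overline H$ such that $\mu_k\to\mu$ locally uniformly in $H$. By (2.1), the convergence also holds in $L^1$ on the unit ball.

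By (2.5) and (2.6), every measurable $S\subset B_{1/2}$ satisfies
$$\int_S|\nabla u_k|^2d\mu_k\le C\delta_k^2+C\mu_k(S)^c.\tag{4.1}$$
Thus energy concentrates neither on small sets nor near $\partial H$.

Let $\bar A_k=(A_k)_{B_1}$ and $\sigma_k=\bar A_k(u_k,\nabla u_k)$. By (H$_\delta$) and (4.1), the $L^2(B_{1/2},\mu_k)$ norm of $\sigma_k-A_k(\cdot,u_k,\nabla u_k)$ tends to zero. Hence, for $\varphi$ supported in $B_{1/2}$,
$$\Big|\int\sigma_k\cdot\nabla\varphi\,d\mu_k\Big|\le o(1)\|\nabla\varphi\|_{L^2(\mu_k)}.\tag{4.2}$$

Let $O=H\cap\{|y|<\frac12\}$. By (2.2) we may assume that $u_k\rightharpoonup u$ in $W^{1,2}_{\rm loc}(O)$ and $\sigma_k\rightharpoonup\sigma$ in $L^2_{\rm loc}(O)$. Then $\int_O|\nabla u|^2d\mu\le1$, and $u\in W^{1,2}(B_{1/4},\mu)$ by the Poincaré inequality. By (4.1) and (4.2), $\operatorname{div}(\mu\sigma)=0$ in $B_{1/2}$ in the conormal sense. Taking $\varphi=\eta w_k$ in (4.2), with $\eta\in C_c^\infty(O)$, gives the div–curl property
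$$w_k\rightharpoonup w\text{ in }W^{1,2}_{\rm loc}(O)\quad\Longrightarrow\quad\sigma_k\cdot\nabla w_k\to\sigma\cdot\nabla w\text{ in }\mathcal D'(O).\tag{4.3}$$

We claim that in all three cases
$$\|\nabla u\|_{q,B_{1/8}}\le C_1(n,\alpha,\Lambda),\qquad(|\nabla u_k|-\Lambda^2|\nabla u|)_+\to0\ \text{ in }L^2_{\rm loc}(O).\tag{4.4}$$

**Case (a).** Since $rE\le\delta_k\tau$,
$$|\sigma_k-\bar A_k(0,\nabla u_k)|\le\big(\delta_k+2\Lambda\mathbf 1_{\{|u_k|>1/\delta_k\}}\big)|\nabla u_k|.$$
The right side tends to zero in $L^2_{\rm loc}(O)$ by (4.1). By the Arzelà–Ascoli theorem we may assume $\bar A_k(0,\cdot)\to A_\infty$ locally uniformly. Then (4.3) gives
$$(\bar A_k(0,\nabla u_k)-\bar A_k(0,\nabla u))\cdot(\nabla u_k-\nabla u)\to0\quad\text{in }\mathcal D'(O).$$
By monotonicity, $\nabla u_k\to\nabla u$ in $L^2_{\rm loc}(O)$. Hence $\sigma=A_\infty(\nabla u)$, and (3.1) gives (4.4).

**Cases (b) and (c).** Write $\bar A_k=a_k(z)\xi$. We may assume $a_k\to a$ weakly-$*$. By (3.2), $\sigma=a(u)\nabla u$. In case (b), the first part of (4.4) is Proposition 6. In case (c), it follows from (3.1) applied to $\int_0^ua$.

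The gradients need not converge strongly in these cases. To prove the second part of (4.4), fix a unit vector $e$ and a number $t\ge0$. Put $\lambda_k=a_ke\cdot e$ and $\lambda=ae\cdot e$, and define
$$V_k=\lambda_k(u_k)\nabla u_k-te,\qquad V=\lambda(u)\nabla u-te.$$
Expanding,
$$\frac{a_k(u_k)V_k\cdot V_k}{\lambda_k(u_k)}=\sigma_k\cdot\nabla\Big(\int_0^{u_k}\lambda_k\Big)-t\,(a_k+a_k^T)(u_k)\nabla u_k\cdot e+t^2.$$
By (3.2) and (4.3), this converges in distributions to $a(u)V\cdot V/\lambda(u)$. By (4.1), it converges weakly in $L^1_{\rm loc}(O)$. So $\limsup\int_S|V_k|^2\le\Lambda^4\int_S|V|^2$ for measurable $S\Subset O$. Since $|\nabla u_k|\le\Lambda(t+|V_k|)$ and $t\le\Lambda|\nabla u|+|V|$, we get
$$\limsup_k\int_S(|\nabla u_k|-\Lambda^2|\nabla u|)_+^2\le C\int_S|V|^2.\tag{4.5}$$

At each point, $V$ depends continuously on $(e,t)$ and vanishes for some choice of $(e,t)$. Use a countable dense set of pairs. Given $\eta>0$, a compact subset of $O$ then splits into a set of measure less than $\eta$ and finitely many measurable sets, on each of which $|V|<\eta$ for one fixed pair. Apply (4.1) to the first set and (4.5) to the others, and let $\eta\to0$. This proves (4.4).

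**Conclusion.** For compact $K\subset O$, put $g_1=\Lambda^2|\nabla u|\mathbf 1_K$ and $g_2=(|\nabla u_k|-g_1)_+$. Take $K$ large and then $k$ large. By (4.1) and (4.4), these functions satisfy (2.7) for the measure $\mu_k$, with $N=\Lambda^2C_1+1$. This is a contradiction. ∎

## 5. Proofs of Theorems 1 and 2

By (2.3), it suffices to estimate $\|\nabla u\|_p$, and we may assume $p>2$ and $F\not\equiv0$. In each case Proposition 7 provides $q>p$ and $N$. Take $\varepsilon$ from Lemma 5, then $\delta$ from Proposition 7, and put $r_0=\min\{\delta R_0,R_1\}$. By (2.3),
$$\|\nabla u\|_2+E(x,R_1)\le C_\Omega\|F\|_2\le C_\Omega\mathcal MF(x)\qquad\text{for all }x\in\Omega.\tag{5.1}$$
Since $\mu$ is doubling and $p>2$, the operator $\mathcal M$ is bounded on $L^p(\Omega,\mu)$.

*Proof of Theorem 2.* By Proposition 7, case (b) or (c), Lemma 5 applies with $g=|\nabla u|$ and $G=\delta^{-1}\mathcal MF$. Together with (5.1), this gives (1.2). ∎

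*Proof of Theorem 1.* Let $\theta=(1-\beta)/\beta$. We claim that for $r\le r_0$,
$$rE(x,r)>\delta\tau\quad\Longrightarrow\quad E(x,r)\le C_\Omega(1+u^\#(x)/\tau)^\theta\mathcal MF(x).\tag{5.2}$$
We may assume $u^\#(x)<\infty$. Define $T$ by $T^\beta=K(1+u^\#(x)/\tau)$, with $K\ge1$ to be chosen.

If $Tr\le R_1$, use Lemma 4 with $R=Tr$, followed by (2.4). This gives
$$rE(x,r)\le CT^{-\beta}u^\#(x)+CrT^{1-\beta}\mathcal MF(x).$$
Take $K=2C/\delta$. The first term on the right is then at most $\delta\tau/2<rE(x,r)/2$, and can be absorbed.

If $Tr>R_1$, Lemma 4 with $R=R_1$ and (5.1) give $E(x,r)\le C_\Omega(R_1/r)^{1-\beta}\mathcal MF(x)$. In both cases $E(x,r)\le C_\Omega T^{1-\beta}\mathcal MF(x)$, which proves (5.2).

Let $G(x)$ be the upper bound in (5.2), with $C_\Omega\ge1/\delta$. If $E(x,r)>G(x)$, then $f(x,r)\le\delta E(x,r)$ and $rE(x,r)\le\delta\tau$. Proposition 7(a), Lemma 5 and (5.1) now give the first estimate of the theorem.

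For the second estimate, Hölder's inequality and $\mu(B_s)\ge s^Q/C_\Omega$ give $sf(x,s)\le C_\Omega\|F\|_Q$ for $s\le R_1$. Lemma 4 with $R=R_1$ and (5.1) then give $rE(x,r)\le C_\Omega\|F\|_Q$ for $r\le R_1$. This bounds the mean oscillation of $u$ on balls of radius at most $R_1/C_0$, by (2.2). On larger balls we use (2.3). The two estimates imply (1.3). ∎

## 6. Proof of Theorem 3

Let $\kappa=1-(2+\alpha)/p\in(0,1)$ and $k=2/\kappa$.

**A homogeneous solution in the half-plane.** Use coordinates $(s,t)=(\varrho\cos\vartheta,\varrho\sin\vartheta)$ with $t>0$, and let
$$a_0=\begin{pmatrix}1&-k\\k&1\end{pmatrix}.$$
The function $\varrho^\kappa\Phi(\vartheta)$ solves $\operatorname{div}(t^\alpha a_0\nabla U)=0$ exactly when
$$\Phi''+\alpha(\cot\vartheta-k)\Phi'+\kappa(\kappa+\alpha+\alpha k\cot\vartheta)\Phi=0.$$
This equation has a solution that is analytic on $[0,\pi)$, with $\Phi(0)=1$ and $\Phi'(0)=-k\kappa=-2$. For $\alpha>0$ it is the Frobenius solution of exponent zero. The second component $kU_s+U_t$ of the flux vanishes at $\vartheta=0$.

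We claim that $\Phi$ has a zero in $(0,\pi/2]$. Otherwise $y=-\Phi'/\Phi$ is smooth on $[0,\pi/2]$, and
$$y'=y^2+\alpha ky+\kappa(\kappa+\alpha)-\alpha(y-2)\cot\vartheta,\qquad y(0)=2.$$
The equation gives $y'(0)>0$, and $y'>0$ wherever $y=2$. So $y\ge2$ throughout. On $[\pi/4,\pi/2]$ we then have $y'\ge y^2$, which forces blow-up within an interval of length $\frac12<\frac\pi4$. This proves the claim.

Let $\vartheta_0$ be the first zero; it is simple. The shear $(s,t)\mapsto(s-t\cot\vartheta_0,t)$ preserves the weight and maps the sector $0<\vartheta<\vartheta_0$ onto the first quadrant. We obtain a positive solution $U$ in that quadrant for a constant elliptic matrix $a_+$. From now on $(s,t)$ and $\varrho$ refer to the new coordinates.

Extend $U$ oddly in $s$, and put $a_-=Pa_+P$ with $P=\operatorname{diag}(-1,1)$. Let $\sigma=a_\pm\nabla U$ on $\{\pm s>0\}=\{\pm U>0\}$. The component $\sigma_1$ is even in $s$, so $t^\alpha\sigma$ is divergence free across $s=0$. (Fluxes are also matched by a symmetry in the interior example of [FR].) We have
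$$|U|\approx|s|\varrho^{\kappa-1},\qquad|\nabla U|\approx\varrho^{\kappa-1},\qquad|\sigma_2|\le Ct\varrho^{\kappa-2}.$$
By homogeneity, $t^\alpha\sigma=(\Psi_t,-\Psi_s)$, where
$$\Psi=\frac{t^\alpha(t\sigma_1-s\sigma_2)}{\kappa+\alpha},\qquad|\Psi|\le Ct^{1+\alpha}\varrho^{\kappa-1}.$$

**Truncation.** Let $a(z)$ be a smooth convex combination of $a_+$ and $a_-$ that equals $a_\pm$ for $\pm z\ge1$. Identify $(s,t)$ with $(x_1,x_n)$, and extend the matrices by the identity in the remaining variables $x''$.

For $R\ge4$, let $\chi=\chi_1(\varrho)\chi_2(x''/R)$. Here $\chi_2$ is a fixed cutoff, omitted if $n=2$. The cutoff $\chi_1$ is supported in $[1,2R]$, equals $1$ on $[2,R]$, and satisfies $|\chi_1'|\le C/\varrho$. Both take values in $[0,1]$. Define
$$u_R=\chi U,\qquad F_R=a(u_R)\nabla u_R-x_n^{-\alpha}\big(\partial_n(\chi\Psi)e_1-\partial_1(\chi\Psi)e_n\big).$$
Since $\chi\Psi$ vanishes on $\{x_n=0\}$, the Lipschitz function $u_R$ solves (1.1) in the half-space with datum $F_R$. Moreover,
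$$|F_R|\le C\varrho^\kappa|\nabla\chi|+C\chi\varrho^{\kappa-1}\mathbf 1_{\{|\chi U|<1\}}.$$

By the choice of $\kappa$, the radial part of the measure $\varrho^{(\kappa-1)p}t^\alpha\,ds\,dt$ is $d\varrho/\varrho$. The first term therefore contributes at most $CR^{n-2}$ to $\int|F_R|^pd\mu$. For fixed $\varrho$ and $x''$, the set $\{|\chi U|<1\}$ has angular measure at most $C/(\chi\varrho^\kappa)$. So the second term contributes at most $CR^{n-2}\int_1^\infty\varrho^{-1-\kappa}d\varrho$. Hence
$$\int|F_R|^pd\mu\le CR^{n-2},\qquad\int|\nabla u_R|^pd\mu\ge cR^{n-2}\log R .$$

**Scaling and summation.** The pair $\tilde u(x)=u_R(Rx/\ell)$, $\tilde F(x)=(R/\ell)F_R(Rx/\ell)$ solves the same equation and is supported in a ball of radius $C\ell$. It satisfies
$$\|\tilde F\|_p^p\le C\ell^{n+\alpha-p}R^{\kappa p},\qquad\|\nabla\tilde u\|_p^p\ge c\,\ell^{n+\alpha-p}R^{\kappa p}\log R.$$
For small $\ell$ it can be placed on the flat part of $\partial\Omega$. Letting $R\to\infty$ proves part 1.

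If $p<n+\alpha$, take $R_j=e^j$ and define $\ell_j$ by $\ell_j^{n+\alpha-p}R_j^{\kappa p}=j^{-2}$. Then $\sum\ell_j<\infty$. So for $j\ge j_0$ we can translate the pairs $(\tilde u_j,\tilde F_j)$ along the flat boundary to have disjoint supports.

Put $u=\sum\tilde u_j$ and $F=\sum\tilde F_j$. Then $\|F\|_p^p\le C\sum j^{-2}<\infty$. By the energy and Poincaré inequalities, the series for $u$ converges in $W^{1,2}(\Omega,\mu)$. Since the supports are disjoint, $u$ is a weak solution with datum $F$. Finally, $\|\nabla u\|_p^p\ge c\sum j^{-1}=\infty$, which proves part 2. ∎
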